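# A short proof of the sharp maximal estimate for Hilbert transforms along monomial curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wan proved that the maximal Hilbert transform along the dilates $u\gamma$, $u\in U$, of a monomial curve in $\mathbb R^d$ has $L^p$ norm comparable to $\sqrt{\log(e+N(U))}$. Here $N(U)$ counts the dyadic intervals that meet $U$, and the range is $p>3$ for $d=3$ and $p>2d-2$ for $d\ge4$. We give a short proof. Apart from textbook tools, it uses only the known scalar maximal estimate for averages over one compact arc. Combined with a recent estimate of Gan, Oh and Shin, the same proof gives the optimal range $p>d$.

## 1. Introduction

Let $d\ge2$, let $\alpha_1,\dots,\alpha_d$ be distinct positive numbers, and put $\delta_sx=(s^{\alpha_1}x_1,\dots,s^{\alpha_d}x_d)$. Fix $a^\pm\in(\mathbb R\setminus\{0\})^d$ and define
$$\gamma(\pm s)=\delta_sa^\pm\qquad(s\ge0).$$
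We assume that the two branches are different, that is, $a^-\ne\delta_sa^+$ for all $s>0$. (Otherwise the transforms below all equal one fixed multiple of the identity.) The main example is $\gamma(s)=(s,s^{\alpha_2},\dots,s^{\alpha_d})$ with integers $1<\alpha_2<\dots<\alpha_d$.

For Schwartz $f$ and nonempty $U\subset(0,\infty)$, let
$$H^{(u)}f(x)=\mathrm{p.v.}\int f(x+u\gamma(s))\frac{ds}s,\qquad \mathcal H^Uf=\sup_{u\in U}|H^{(u)}f|,$$
$$N(U)=\#\{n\in\mathbb Z:[2^n,2^{n+1})\cap U\neq\emptyset\}.$$
Implicit constants may depend on $\gamma$, the Lebesgue exponents and fixed cutoffs, but never on $U$.

### Previous results

The estimate in question is
$$\|\mathcal H^U\|_{L^p\to L^p}\sim\sqrt{\log(e+N(U))}.\tag{1}$$
It includes the assertion that $\mathcal H^U$ is bounded if and only if $N(U)<\infty$. Guo, Roos, Seeger and Yung [GRSY] proved (1) for $d=2$ and $2<p<\infty$. Wan [W] proved it for $d\ge3$ and $p_\circ(d)<p<\infty$, where $p_\circ(3)=3$ and $p_\circ(d)=2d-2$ for $d\ge4$. Both papers obtain the lower bound for all $1<p<\infty$. I know of no other proof for $d\geq 3$.

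The exponent $p_\circ(d)$ comes from the theory of averages over one arc. For $\rho\in C_c^\infty(\mathbb R\setminus\{0\})$, put
$$\sigma_\rho(\xi)=\int e^{i\xi\cdot\gamma(s)}\rho(s)\,ds,\qquad\text{so that}\qquad\sigma_\rho(tD)f(x)=\int f(x+t\gamma(s))\rho(s)\,ds.$$
The statement we need from that theory is the following.

> $(A_p)$ For each $\rho$ there is $\varepsilon>0$ such that
> $$\Big\|\sup_{1\le t\le2}|\sigma_\rho(tD)f|\Big\|_p\lesssim\lambda^{-\varepsilon}\|f\|_p$$
> whenever $\lambda\ge2$ and $\operatorname{supp}\hat f\subset\{\lambda/2\le|\xi|\le2\lambda\}$.

It holds for $p_\circ(d)<p<\infty$ by published work of Ko–Lee–Oh and Beltran–Guo–Hickman–Seeger, as recalled in Section 2. The preprint of Gan, Oh and Shin [GOS, Theorem 2.2 and Lemma 2.4] proves it for all $d<p<\infty$.

### Results

**Theorem.**

(a) *If $2<p<\infty$ and $(A_p)$ holds, then $\|\mathcal H^U\|_{L^p\to L^p}\lesssim\sqrt{\log(e+N(U))}$.*

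(b) *For every $1<p<\infty$, $\|\mathcal H^U\|_{L^p\to L^p}\gtrsim\sqrt{\log(e+N(U))}$.*

Wan's theorem therefore follows in full from published results. With [GOS], (1) holds for all $d<p<\infty$. Section 7 shows that this range is optimal, and that any proof of (1) must contain or quote a maximal theorem for one arc.

### What is new

The three main parts of Wan's proof are replaced as follows.

1. **Smooth part.** Wan uses the Chang–Wilson–Wolff inequality, comparisons between martingale and Fourier projections, and a bootstrap through the $d$ coordinates. We use a partition of unity and one integration by parts along the heat flow.

2. **Oscillatory part.** Wan uses a vector-valued local smoothing estimate, derived from a multiplier theorem of Seeger [Se]. We apply the Littlewood–Paley inequality twice, first to the pieces and then to their squares. This needs only $(A_p)$, which is why the range improves. The local smoothing estimate used in [W] is false for $d<p\le2d-4$ by [BH].

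3. **Lower bound.** Wan uses quantitative asymptotics of the multiplier, a quoted Karagulyan-type theorem, and a separate upper bound for lacunary sets below $L^2$. We use the continuity of the multiplier and a direct construction that works for all $p$ at once.

Several ideas are borrowed. The heat flow argument follows Stein's proof of the $g$-function inequality [St1, Ch. IV]; see [MTX] for the theory in uniformly smooth spaces. Reducing a maximum of $N$ multipliers to a square function at the cost $\sqrt{\log N}$ goes back to [GHS]. Lemma 3 is modelled on the Burkholder–Rosenthal inequality [B]. The use of two coordinates to separate dyadic ranges of $u$ comes from [GRSY, W]. Section 6 recasts Karagulyan's tree construction [K] as a binary search.

## 2. Standard tools

**Maximal functions.** Let $M$ be the composition of the Hardy–Littlewood maximal operators in the $d$ coordinate directions. It is bounded on $L^q$ and, by the Fefferman–Stein inequality, on $L^q(\ell^2)$ for $1<q<\infty$. Up to a constant, it dominates convolution with every $L^1$-normalized diagonal dilate of $(1+|x|)^{-d-1}$.

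**Littlewood–Paley inequalities.** Let $\beta\in C_c^\infty(\mathbb R\setminus\{0\})$ and $P_k^\nu=\beta(2^kD_\nu)$. For $\nu\ne\nu'$ and $1<p<\infty$,
$$\Big\|\Big(\sum_k|P_k^\nu f|^2\Big)^{1/2}\Big\|_p+\Big\|\Big(\sum_{k,k'}|P_k^\nu P_{k'}^{\nu'}f|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p.\tag{2}$$

Put $\Lambda=\delta_2$, and write $\|\cdot\|_{q,r}$ for the norm of $L^q_x(\mathbb R^d;L^r_t[1,2])$. For $\psi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ and $1<q,r<\infty$,
$$\Big\|\sum_j\psi(\Lambda^jD)G_j\Big\|_{q,r}\lesssim\Big\|\Big(\sum_j|G_j|^2\Big)^{1/2}\Big\|_{q,r}.\tag{3}$$
For $q=r$ this is the usual Littlewood–Paley inequality for the dilations $\delta_s$, integrated in $t$. The kernel does not act on $t$, so it satisfies the same Hörmander condition as in the scalar case. The Banach-valued Calderón–Zygmund theorem then gives all $q$; see [St2, Ch. I] or [GLY].

**Sobolev embedding.** Averaging over an interval of length $1/\lambda\le1$ and using Hölder's inequality gives
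$$\sup_{[1,2]}|G|\le\lambda^{1/r}\big(\|G\|_{L^r[1,2]}+\lambda^{-1}\|G'\|_{L^r[1,2]}\big).\tag{4}$$

**Averages over an arc.** A Vandermonde computation shows that $\det(\gamma',\dots,\gamma^{(d)})(s)\ne0$ for $s\ne0$. Van der Corput's lemma and differentiation give, respectively,
$$|\sigma_\rho(\xi)|\lesssim|\xi|^{-1/d},\qquad\partial_t\sigma_\rho(t\xi)=i\sum_\nu\xi_\nu\,\sigma_{\gamma_\nu\rho}(t\xi).\tag{5}$$
For such nondegenerate arcs and $d\ge3$, the following two results are known.

- The operator $f\mapsto\sup_{t>0}|\sigma_\rho(tD)f|$ is bounded on $L^p$ for $p>p_\circ(d)$. See [KLO1] or [BGHS] for $d=3$, and [KLO2, Theorem 1.4] for $d\ge4$.
- If $4d-2\le q<\infty$ and $\kappa<2/q$, then $\|\sigma_\rho(tD)f\|_{q,q}\lesssim\lambda^{-\kappa}\|f\|_q$ for $f$ as in $(A_p)$ [KLO2, Theorem 1.3].

By (4), (5) and Bernstein's inequality, the second result gives $(A_q)$ for all large $q$. Inserting a smooth frequency cutoff and interpolating with the first result gives $(A_p)$ for all $p_\circ(d)<p<\infty$.

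## 3. The decomposition

Fix a nonnegative $\eta\in C_c^\infty((1/2,2))$ with $\sum_j\eta(2^{-j}s)=1$ for $s>0$. Let $\sigma=\sigma_\rho$ for $\rho(s)=\eta(|s|)/s$. Then $\sigma(0)=0$, so $|\sigma(\xi)|\lesssim\min(|\xi|,|\xi|^{-1/d})$. Hence
$$H^{(u)}=m(uD),\qquad m(\xi)=\sum_{j\in\mathbb Z}\sigma(\Lambda^j\xi),$$
where the series converges absolutely, boundedly and locally uniformly on $\mathbb R^d\setminus\{0\}$. In particular, $m$ is bounded and continuous there.

By continuity in $u$ and monotone convergence, it suffices to treat finite sets $U$. For finite $U$, approximation in $L^2\cap L^p$ and Fatou's lemma show that the norm of $\mathcal H^U$ is the same on $L^2\cap L^p$ as on the class $\hat f\in C_c^\infty(\mathbb R^d\setminus\{0\})$. For the upper bound we take $f$ in the latter class.

A point $\xi\ne0$ either has two nonzero coordinates or lies on a coordinate axis. In the second case $\xi\cdot\gamma'(s)\ne0$ for all $s\ne0$. By compactness, we can write $\eta(|\xi|)$ as a finite sum of nonnegative smooth functions $\chi$, each of one of two types.

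- **Type I.** On $\operatorname{supp}\chi$, one fixed coordinate $\xi_\nu$ does not vanish, and $\xi\cdot\gamma'(s)\ne0$ for $1/2\le|s|\le2$.
- **Type II.** On $\operatorname{supp}\chi$, two fixed coordinates $\xi_\nu,\xi_{\nu'}$ do not vanish.

Put
$$T_n[b]f=\sum_jb(2^n\Lambda^jD)f,\qquad b^\chi_{l,t}(\xi)=\sigma(2^lt\xi)\chi(\xi).$$
For our $f$, and $b$ supported in $\operatorname{supp}\chi$, the sum in $j$ is finite. For $n\in\mathbb Z$ and $1\le t\le2$ we have
$$H^{(2^nt)}f=\sum_\chi\sum_{l\in\mathbb Z}T_{n-l}[b^\chi_{l,t}]f.\tag{6}$$

Let $k_\nu(n,j)=n+\lfloor j\alpha_\nu\rfloor$. Choose $\beta$ in (2) equal to $1$ on a sufficiently large compact subset of $\mathbb R\setminus\{0\}$. If $b$ is supported in $\operatorname{supp}\chi$ and $\xi_\nu\neq0$ on $\operatorname{supp}\chi$, then
$$b(2^n\Lambda^jD)=b(2^n\Lambda^jD)P^\nu_{k_\nu(n,j)}.\tag{7}$$

## 4. The smooth pieces

**Lemma 1.** *Let $2<p<\infty$, let $1\le\nu\le d$, and let $F_1,\dots,F_N$ be Schwartz functions. Then*
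$$\big\|\max_n|F_n|\big\|_p\lesssim\sqrt{\log(e+N)}\,\|G\|_p,\qquad G^2=\int_0^\infty\max_n\big|\partial_\nu e^{\tau\partial_\nu^2}F_n\big|^2\,d\tau.$$

*Proof.* We may assume that $F=(F_n)$ is real. Let $r$ be the least even integer with $r\ge\max(p,\log N)$. The $\ell^r$ norm on $\mathbb R^N$ satisfies $\max|z_n|\le|z|_r\le e\max|z_n|$. The function $\Phi(z)=|z|_r^p$ is $C^2$, and
$$\Phi''(z)[h,h]=p(r-1)|z|_r^{p-r}\sum_nz_n^{r-2}h_n^2-p(r-p)|z|_r^{p-2r}\Big(\sum_nz_n^{r-1}h_n\Big)^2.$$
By Hölder's inequality this is at most $pr|z|_r^{p-2}|h|_r^2$.

Let $W=e^{\tau\partial_\nu^2}F$. Then $|W|_r\le M(|F|_r)$, and $W\to0$ in $L^p$ as $\tau\to\infty$. Integrating by parts in $x_\nu$, we get
$$\int\Phi(F)\,dx=-\int_0^\infty\!\!\int\Phi'(W)\,\partial_\nu^2W\,dx\,d\tau=\int_0^\infty\!\!\int\Phi''(W)[\partial_\nu W,\partial_\nu W]\,dx\,d\tau.$$
Therefore
$$\big\||F|_r\big\|_p^p\lesssim r\int M(|F|_r)^{p-2}G^2\,dx\lesssim r\,\big\||F|_r\big\|_p^{p-2}\|G\|_p^2,$$
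with constants independent of $r$. Since $r\lesssim\log(e+N)$, the lemma follows. ∎

**Proposition 2.** *Let $2<p<\infty$, let $b$ be smooth and supported in $\operatorname{supp}\chi$ for a $\chi$ of either type, and let $\mathcal N\subset\mathbb Z$ have $N$ elements. Then*
$$\Big\|\max_{n\in\mathcal N}|T_n[b]f|\Big\|_p\lesssim\sqrt{\log(e+N)}\,\|b\|_{C^{d+1}}\|f\|_p.$$

*Proof.* Normalize $\|b\|_{C^{d+1}}=1$ and choose $\nu$ with $\xi_\nu\ne0$ on $\operatorname{supp}\chi$. In the variable $\zeta=2^n\Lambda^j\xi$, the symbol of $\sqrt\tau\,\partial_\nu e^{\tau\partial_\nu^2}b(2^n\Lambda^jD)$ is
$$iy\zeta_\nu e^{-y^2\zeta_\nu^2}b(\zeta),\qquad y=2^{-n-j\alpha_\nu}\sqrt\tau.$$
Its $C^{d+1}$ norm is $\lesssim\min(y,1/y)$, so this operator is pointwise dominated by $C\min(y,1/y)M$.

Put $\omega_k(\tau)=\min(2^{-k}\sqrt\tau,2^k/\sqrt\tau)$. For each $n$, the map $j\mapsto k_\nu(n,j)$ takes each value $O(1)$ times. Thus (7) gives
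$$\sqrt\tau\,\big|\partial_\nu e^{\tau\partial_\nu^2}T_n[b]f\big|\lesssim\sum_k\omega_k(\tau)\,MP_k^\nu f.$$
The right side does not depend on $n$. Also $\sum_k\omega_k(\tau)\lesssim1$ and $\int_0^\infty\omega_k(\tau)\,d\tau/\tau\lesssim1$. By Cauchy–Schwarz, the function $G$ of Lemma 1 for $F_n=T_n[b]f$ satisfies $G^2\lesssim\sum_k(MP_k^\nu f)^2$. The Fefferman–Stein inequality and (2) give $\|G\|_p\lesssim\|f\|_p$. ∎

## 5. The oscillatory pieces

In this section $2<p<\infty$, $(A_p)$ holds, and $\lambda=2^l$ with $l\ge1$.

**Lemma 3.** *Let $b_t(\xi)=\sigma_\rho(\lambda t\xi)\chi(\xi)$, where $\rho\in C_c^\infty(\mathbb R\setminus\{0\})$ and $\chi$ is any smooth function supported in $\{1/2\le|\xi|\le2\}$. There is $\varepsilon>0$ such that, for every $2<r<\infty$ and every finite family of Schwartz functions $g_j$,*
$$\Big\|\sum_jb_t(\Lambda^jD)g_j\Big\|_{p,r}\le C_r\lambda^{-\varepsilon}\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p.$$

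*Proof.* Normalize $\|(\sum|g_j|^2)^{1/2}\|_p=1$ and put $F_j=b_t(\Lambda^jD)g_j$. By (3), with $\psi=1$ on $\operatorname{supp}\chi$, it suffices to bound the finite quantity
$$S=\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_{p,r}.$$

Take $\phi\in C_c^\infty(\mathbb R^d)$ equal to $1$ for $|\xi|\le4$, and now let $\psi=\phi-\phi(\Lambda\,\cdot)$. Put $L=\lceil l/\min_\nu\alpha_\nu\rceil$, so that $|\Lambda^{-L}x|\le|x|/\lambda$. The Fourier transform of $|F_j|^2$ is supported where $|\Lambda^j\xi|\le4$. Telescoping therefore splits $|F_j|^2$ into a local average and $L$ oscillating terms:
$$|F_j|^2=\phi(\Lambda^{j+L}D)|F_j|^2+\sum_{k=0}^{L-1}\psi(\Lambda^{j+k}D)|F_j|^2.\tag{8}$$

*The oscillating terms.* By $(A_p)$ and a linear change of variables, there is $\varepsilon_0>0$ with
$$\Big\|\sup_{j,t}|F_j|\Big\|_p^p\le\sum_j\Big\|\sup_t|F_j|\Big\|_p^p\lesssim\lambda^{-\varepsilon_0p}\sum_j\|g_j\|_p^p\le\lambda^{-\varepsilon_0p}.$$
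For each $k$, (3) and Hölder's inequality now give
$$\Big\|\sum_j\psi(\Lambda^{j+k}D)|F_j|^2\Big\|_{\frac p2,\frac r2}\lesssim\Big\|\Big(\sum_j|F_j|^4\Big)^{1/2}\Big\|_{\frac p2,\frac r2}\le S\,\Big\|\sup_{j,t}|F_j|\Big\|_p\lesssim\lambda^{-\varepsilon_0}S.\tag{9}$$

*The local averages.* Let $w(x)=(1+|\Lambda^{-L}x|)^{-d-1}$. The kernel of $b_t(D)$ is
$$K_t(x)=\int\check\chi(x+\lambda t\gamma(s))\rho(s)\,ds,$$
so $\int|K_t|\,w^{-1}\lesssim1$ by the choice of $L$. Since $w(x)\le w(x-y)/w(y)$, Young's inequality shows that $b_t(D)$ has norm $O(1)$ on $L^2(w^2dx)$. By (5) it has norm $O(\lambda^{-1/d})$ on $L^2(dx)$. Stein–Weiss interpolation between these two weights gives
$$\int|b_t(D)g|^2\,w\lesssim\lambda^{-1/d}\int|g|^2\,w.$$
Let $w_j$ be the $L^1$-normalized multiple of $w(\Lambda^{-j}\cdot)$. Translating and dilating the last inequality, we obtain, uniformly in $t$,
$$\big|\phi(\Lambda^{j+L}D)|F_j|^2\big|\lesssim w_j*|F_j|^2\lesssim\lambda^{-1/d}\,w_j*|g_j|^2.$$
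For $h\ge0$ we have $\int h\sum_jw_j*|g_j|^2\lesssim\int Mh\,\sum_j|g_j|^2\lesssim\|h\|_{(p/2)'}$. By duality,
$$\Big\|\sum_j\phi(\Lambda^{j+L}D)|F_j|^2\Big\|_{\frac p2,\frac r2}\lesssim\lambda^{-1/d}.\tag{10}$$

Summing (8) in $j$ and using (9) and (10) gives $S^2\lesssim\lambda^{-1/d}+L\lambda^{-\varepsilon_0}S$. Hence $S\lesssim\lambda^{-1/(2d)}+L\lambda^{-\varepsilon_0}$. Since $L\lesssim\log\lambda$, the lemma holds with $\varepsilon=\frac12\min(1/d,\varepsilon_0)$, which does not depend on $r$. ∎

**Proposition 4.** *If $\chi$ is of type II, then there is $\varepsilon'>0$ such that for all $l\ge1$,*
$$\Big\|\sup_{n\in\mathbb Z}\sup_{1\le t\le2}|T_n[b^\chi_{l,t}]f|\Big\|_p\lesssim2^{-\varepsilon'l}\|f\|_p.$$

*Proof.* Write $b_t=b^\chi_{l,t}$. By (5), $\lambda^{-1}\partial_tb_t$ is a sum of $d$ symbols of the form treated in Lemma 3. Let $\varepsilon$ be valid for these symbols and for $b_t$. Choose $r>2$ with $\varepsilon'=\varepsilon-1/r>0$. Then (4) and Lemma 3 give
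$$\Big\|\sup_t\Big|\sum_jb_t(2^n\Lambda^jD)g_j\Big|\Big\|_p\lesssim\lambda^{-\varepsilon'}\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p$$
for $n=0$, and hence for every $n$ by scaling.

By (7), the sum on the left equals $T_n[b_t]f$ when $g_j=f_{n,j}:=P^\nu_{k_\nu(n,j)}P^{\nu'}_{k_{\nu'}(n,j)}f$. Summing $p$-th powers in $n$ and using $p\ge2$, we get
$$\Big\|\sup_{n,t}|T_n[b_t]f|\Big\|_p^p\lesssim\lambda^{-\varepsilon'p}\int\Big(\sum_{n,j}|f_{n,j}|^2\Big)^{p/2}.$$
Since $\alpha_\nu\ne\alpha_{\nu'}$, the map $(n,j)\mapsto(k_\nu(n,j),k_{\nu'}(n,j))$ takes each value $O(1)$ times. So (2) bounds the last integral by $C\|f\|_p^p$. ∎

**Proof of part (a).** Let $\mathcal N$ be the set of the $N(U)$ integers $n$ for which $[2^n,2^{n+1})$ meets $U$. In (6), take the supremum over $n\in\mathcal N$ and $t\in[1,2]$.

By Proposition 4, the terms with $l\ge1$ and $\chi$ of type II contribute $O(\|f\|_p)$ in total. Every other term satisfies
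$$\|b^\chi_{l,t}\|_{C^{d+1}}+\|\partial_tb^\chi_{l,t}\|_{C^{d+1}}\lesssim2^{-|l|}.$$
For $l\le0$ this holds because $\sigma$ is smooth and $\sigma(0)=0$. For $l\geq1$ and $\chi$ of type I it follows by repeated integration by parts in $s$. Now
$$\sup_t|T_{n-l}[b^\chi_{l,t}]f|\le|T_{n-l}[b^\chi_{l,1}]f|+\int_1^2|T_{n-l}[\partial_tb^\chi_{l,t}]f|\,dt.$$
Proposition 2, applied to the set $\mathcal N-l$, bounds the contribution of such a term by $C2^{-|l|}\sqrt{\log(e+N(U))}\,\|f\|_p$. Summing over $l$ and $\chi$ finishes the proof. ∎

## 6. The lower bound

**Step 1: two limits of the multiplier.** The operator $H^{(1)}$ commutes with the dilations $\delta_s$, so $m\circ\delta_s=m$. At the coordinate vectors $e_\nu$, the Frullani and Dirichlet integrals give
$$m(e_\nu)=\frac1{\alpha_\nu}\int_0^\infty\big(e^{ia_\nu^+s}-e^{ia_\nu^-s}\big)\frac{ds}s=\frac1{\alpha_\nu}\Big(\log\Big|\frac{a_\nu^-}{a_\nu^+}\Big|+\frac{\pi i}2(\operatorname{sgn}a_\nu^+-\operatorname{sgn}a_\nu^-)\Big).$$
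These numbers are not all equal. If they were, their imaginary parts would vanish, because the $\alpha_\nu$ are distinct. Writing the common value as $\log s$, we would then have $a^-=\delta_sa^+$.

After relabelling, we may therefore assume that $m(e_1)\ne m(e_2)$ and $\alpha_1<\alpha_2$. Put
$$\mu=\frac{m-m(e_2)}{m(e_1)-m(e_2)},\qquad\theta=e_1+e_2.$$
Dilation invariance gives
$$\mu(v\theta)=\mu(e_1+v^{1-\alpha_2/\alpha_1}e_2)=\mu(v^{1-\alpha_1/\alpha_2}e_1+e_2).$$
By continuity there is $K>1$ such that $|\mu(v\theta)-1|\le1/10$ for $v\ge K$, and $|\mu(v\theta)|\le1/10$ for $0<v\le1/K$.

Let $n\ge1$ and suppose that $N(U)\ge C2^n$, with $C=C(K)$ large. Then we can choose $u_0,\dots,u_{2^n-1}\in U$ with $u_{j+1}\ge K^2u_j$. The vectors $\theta_c=K\theta/u_c$ satisfy
$$|\mu(u_j\theta_c)-\mathbf 1_{\{j\ge c\}}|\le1/10\qquad(0\le j,c<2^n).\tag{11}$$

**Step 2: a building block.** Let $Q=[0,1]^d$, and let $c:Q\to\{0,\dots,2^n-1\}$ be measurable. Set
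$$g(x)=\mathbf 1_Q(x)\exp(ix\cdot\delta_R\theta_{c(x)}).$$
We claim that for all sufficiently large $R$,
$$\int_Q(\operatorname{Re}g)_+\ge\frac15,\qquad\int_Q\max_j\big|\mu(u_jD)g-\mathbf 1_{\{j\ge c(x)\}}\,g\big|\,dx\le\frac16.\tag{12}$$

By the Riemann–Lebesgue lemma on each level set of $c$, both $g$ and $g^2$ tend weakly to $0$ in $L^2$ as $R\to\infty$. Hence $\int\operatorname{Re}g\to0$ and $\int(\operatorname{Re}g)^2\to1/2$. Since $y_+\ge(y+y^2)/2$ for $|y|\le1$, the first inequality follows.

For each fixed $\xi$ and each index $k$,
$$\mu\big(u_j(\delta_R\theta_k+\xi)\big)=\mu(u_j\theta_k+u_j\delta_{1/R}\xi)\to\mu(u_j\theta_k).$$
Apply Plancherel's theorem and dominated convergence to the restriction of $g$ to each level set of $c$. This gives $\|\mu(u_jD)g-\mu(u_j\theta_{c(\cdot)})g\|_2\to0$ for each $j$. The second inequality now follows from (11).

**Step 3: binary search.** Start with $J_0=0$ and $f_0=0$. For $k=1,\dots,n$, put $c_k=J_{k-1}+2^{n-k}$. Let $g_k$ be the building block for $c=c_k$, with a parameter $R_k$ chosen below, and set
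$$f_k=f_{k-1}+g_k,\qquad J_k=J_{k-1}+2^{n-k}\mathbf 1_{\{\operatorname{Re}g_k>0\}}.$$
We take $R_k$ so large that (12) holds and, for each of the four numbers $z=\pm n^{-1/2},\pm in^{-1/2}$,
$$\int_Qe^{\operatorname{Re}(zf_k)}\le\int_Qe^{\operatorname{Re}(zf_{k-1})}\Big(1+\operatorname{Re}(zg_k)+\frac1n\Big)\le\Big(1+\frac2n\Big)\int_Qe^{\operatorname{Re}(zf_{k-1})}.$$
The first inequality here is $e^y\le1+y+y^2$ for $|y|\le1$. The second holds for large $R_k$ by weak convergence.

The function $f=f_n$ is supported in $Q$ and satisfies $\int_Qe^{|f|/\sqrt{2n}}\le4e^2$. Hence
$$\|f\|_p\lesssim\sqrt n.$$

Since $0\le J_n-J_k<2^{n-k}$, we have $J_n(x)\ge c_k(x)$ exactly when $\operatorname{Re}g_k(x)>0$. Thus
$$\operatorname{Re}\sum_k\mathbf 1_{\{J_n\ge c_k\}}\,g_k=\sum_k(\operatorname{Re}g_k)_+.$$
Choosing $j=J_n(x)$ at each point $x\in Q$ and using (12), we find
$$\Big\|\max_j|\mu(u_jD)f|\Big\|_p\ge\int_Q\max_j|\mu(u_jD)f|\ge\frac n5-\frac n6=\frac n{30}.$$

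By the definition of $\mu$, it follows that $1+\|\mathcal H^U\|_{L^p\to L^p}\gtrsim\sqrt n$ whenever $N(U)\ge C2^n$. An $L^p$ multiplier norm dominates the supremum norm of the symbol, so also $\|\mathcal H^U\|_{L^p\to L^p}\ge\|m\|_\infty>0$. These two bounds prove part (b). ∎

## 7. The input and the range are necessary

This section is not used in the proof of the Theorem. Let
$$\mathcal Mf(x)=\sup_{1\le t\le2}\int_1^2|f(x+t\gamma(s))|\,ds.$$
The arc $\gamma([1,2])$ has positive distance $c_0$ from $\gamma((-\infty,0])$. Suppose that $f\ge0$ is supported in a set of diameter less than $c_0$, and that $t\in[1,2]$. If $x+t\gamma([1,2])$ meets the support, then the negative branch of $x+t\gamma$ misses it. Hence $\mathcal Mf\le2\mathcal H^{[1,2]}f$. Since $\mathcal M$ is local, a partition of unity shows that $L^p$ boundedness of $\mathcal H^{[1,2]}$ implies that of $\mathcal M$. So (1) contains the maximal theorem for one arc.

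The latter fails for $p\le d$ by a standard example (compare [KLO2, §1]). Let $s_0=3/2$, and let $v\ne0$ be orthogonal to $\gamma'(s_0),\dots,\gamma^{(d-1)}(s_0)$. By Vandermonde determinants, $v\cdot\gamma(s_0)\ne0$ and $v\cdot\gamma^{(d)}(s_0)\ne0$. The function
$$f(x)=\frac{\mathbf 1_{\{|x|\le1\}}}{|v\cdot x|^{1/d}\log(2+|v\cdot x|^{-1})}$$
belongs to $L^p$ for $p\le d$. For each $x$ near $-\frac32\gamma(s_0)$ there is $t$ near $3/2$ with $v\cdot(x+t\gamma(s_0))=0$. Then $|v\cdot(x+t\gamma(s))|\sim|s-s_0|^d$ near $s_0$, so $\mathcal Mf(x)=\infty$. Thus (1) fails for $p\le d$.

## References

[B] D. L. Burkholder, *Distribution function inequalities for martingales*, Ann. Probab. 1 (1973), 19–42.

[BGHS] D. Beltran, S. Guo, J. Hickman, A. Seeger, *Sharp $L^p$ bounds for the helical maximal function*, Amer. J. Math. (2025); arXiv:2102.08272.

[BH] D. Beltran, J. Hickman, *A counterexample for local smoothing for averages over curves*, arXiv:2505.07788.

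[GHS] L. Grafakos, P. Honzík, A. Seeger, *On maximal functions for Mikhlin–Hörmander multipliers*, Adv. Math. 204 (2006), 363–378.

[GLY] L. Grafakos, L. Liu, D. Yang, *Vector-valued singular integrals and maximal functions on spaces of homogeneous type*, Math. Scand. 104 (2009), 296–310.

[GOS] S. Gan, C. Oh, J. Shin, *Sharp helical maximal estimates in all dimensions*, arXiv:2610.37250.

[GRSY] S. Guo, J. Roos, A. Seeger, P.-L. Yung, *A maximal function for families of Hilbert transforms along homogeneous curves*, Math. Ann. 377 (2020), 69–114.

[K] G. A. Karagulyan, *On unboundedness of maximal operators for directional Hilbert transforms*, Proc. Amer. Math. Soc. 135 (2007), 3133–3141.

[KLO1] H. Ko, S. Lee, S. Oh, *Maximal estimates for averages over space curves*, Invent. Math. 228 (2022), 991–1035.

[KLO2] H. Ko, S. Lee, S. Oh, *Sharp smoothing properties of averages over curves*, Forum Math. Pi 11 (2023), e4.

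[MTX] T. Martínez, J. L. Torrea, Q. Xu, *Vector-valued Littlewood–Paley–Stein theory for semigroups*, Adv. Math. 203 (2006), 430–475.

[Se] A. Seeger, *Some inequalities for singular convolution operators in $L^p$-spaces*, Trans. Amer. Math. Soc. 308 (1988), 259–272.

[St1] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[St2] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.

[W] R. Wan, *Sharp maximal function estimates for Hilbert transforms along monomial curves in higher dimensions*, arXiv:2305.09110.
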